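# Homotopy comoment maps for volume forms: the frame bundle criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

Miti and Ryvkin classified the compact group actions on spheres that admit a homotopy comoment map for the volume form. We treat all closed manifolds and the Lie algebra of all divergence-free vector fields. This Lie algebra admits a continuous homotopy comoment map if and only if all real cohomology of positive degree vanishes on the oriented frame bundle. In particular, every volume-preserving action of every Lie algebra on $S^{2n}$, $\mathbb{HP}^n$ or $\mathbb{OP}^2$ admits one. On even-dimensional real homology spheres we give a closed formula for all components. We also classify compact group actions on an arbitrary closed manifold. The main step is to compute, in every degree, the kernel of the natural map from de Rham cohomology to the continuous cohomology of divergence-free vector fields.

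## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $m\ge2$, oriented by a volume form $\omega$, which we normalize by $\int_M\omega=1$. Cohomology has real coefficients unless stated otherwise. A *homology sphere* is such a manifold with $H^k(M)=0$ for $0<k<m$. Fix a Riemannian metric with volume form $\omega$, and let $\pi:P\to M$ be the bundle of oriented orthonormal frames.

Let $\mathfrak X_\omega$ be the Lie algebra of divergence-free vector fields, with the $C^\infty$ topology. A *volume-preserving action* of a Lie algebra $\mathfrak g$, of any dimension, is a homomorphism $v:\mathfrak g\to\mathfrak X_\omega$. For $z=x_1\wedge\dots\wedge x_k\in\Lambda^k\mathfrak g$ put
$$\iota_z=\iota_{v_{x_k}}\cdots\iota_{v_{x_1}},\qquad 
\partial z=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_k .$$
Set $\varepsilon_k=(-1)^{k(k+1)/2}$.

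A *homotopy comoment map*, or *comoment*, is an $L_\infty$-morphism from $\mathfrak g$ to Rogers' algebra of observables that lifts $v$ [CFRZ]. Explicitly, it is a family of linear maps $f_k:\Lambda^k\mathfrak g\to\Omega^{m-1-k}(M)$, $1\le k\le m-1$, such that
$$f_{k-1}(\partial z)+df_k(z)=\varepsilon_k\,\iota_z\omega\qquad(z\in\Lambda^k\mathfrak g,\ 1\le k\le m),\tag{1}$$
where $f_0=f_m=0$. A comoment for $\mathfrak X_\omega$ is *continuous* if each $f_k$ is jointly continuous. Composing a comoment for $\mathfrak X_\omega$ with $v$ gives a comoment for any volume-preserving action.

### Previous results

The result we improve is the theorem of Miti and Ryvkin [MR], which is the first main theorem of the thesis [Mi]:

> An effective volume-preserving action of a compact Lie group on the round sphere $S^m$ admits a comoment if and only if $m$ is even or the action is not transitive.

Their proof uses the classification of transitive actions on spheres. For $SO(2n+1)$ acting on $S^{2n}$ they compute $f_1$ and $f_2$, and leave an explicit description of the higher components open. The embedding theorem of [Mi] has since been extended to all degrees in [MZ] and is not our subject.

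General cohomological obstructions to comoments were given in [CFRZ, FLZ, RW]. Miti and Spera [MS] used Hodge theory to construct a comoment on homology spheres, for the subalgebra of fields that vanish at a fixed point.

The obstructions turn out to be Lie algebra versions of McDuff's classes of volume-preserving foliated products [McD3]. In degree one they are the flux. In degree two they are the Lichnerowicz cocycles; see [JRV]. The following is known about the top class.

- McDuff showed that it is nonzero for odd spheres and zero for even spheres.
- Moskowitz [Mos] proved nonvanishing for parallelizable manifolds and for odd-dimensional stably parallelizable manifolds.
- Nosaka [No] studied its periods for aspherical manifolds with centerless fundamental group. He proved nonvanishing when the Pontryagin classes vanish, except for even-dimensional homology spheres. He proved vanishing for nonpositively curved manifolds with a nonzero Pontryagin class.

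Vanishing of these topological classes does not by itself produce a comoment. For that one needs primitives in the Lie algebra complex.

### New results

**Theorem A.** *The following are equivalent.*

1. *$\mathfrak X_\omega$ admits a continuous comoment.*
2. *The map $\pi^*:H^k(M)\to H^k(P)$ is zero for every $k>0$.*

*When they hold, every volume-preserving action of every Lie algebra on $M$ admits a comoment.*

For $M=S^m$ we have $P=SO(m+1)$, and condition 2 says that $m$ is even. The condition also holds for $\mathbb{HP}^n$, for $\mathbb{OP}^2$, and for some odd-dimensional manifolds (Section 6).

Let $C^k(\mathfrak g)=\operatorname{Hom}(\Lambda^k\mathfrak g,\mathbb R)$, with differential $(\delta b)(z)=b(\partial z)$. Define
$$\chi:\Omega^k(M)\to C^k(\mathfrak g),\qquad 
\chi(\alpha)(x_1\wedge\dots\wedge x_k)=\int_M\alpha(v_{x_1},\dots,v_{x_k})\,\omega .$$
This is a chain map (Section 2). Write $H_c(\mathfrak X_\omega)$ for the cohomology of continuous cochains.

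**Theorem B.** *Let $m\ge3$, and consider $\chi:H^k(M)\to H^k_c(\mathfrak X_\omega)$.*

*(a) For $0<k<m$, its kernel equals the kernel of $\pi^*:H^k(M)\to H^k(P)$.*

*(b) $\chi[\omega]=0$ if and only if $M$ has a nonzero real Pontryagin class of positive degree or $M$ is an even-dimensional homology sphere.*

**Theorem C.** *(a) A volume-preserving action of any Lie algebra $\mathfrak g$ admits a comoment if and only if $\chi:H^k(M)\to H^k(\mathfrak g)$ is zero for all $k>0$.*

*(b) A volume-preserving action of a compact connected Lie group $G$ admits a comoment if and only if an orbit map $G\to M$ induces zero on $H^k$ for all $k>0$.*

*(c) Let $M$ be a simply connected homology sphere. A volume-preserving action of a connected finite-dimensional Lie group, compact or not, admits a comoment if and only if $m$ is even or the action is not transitive.*

Part (a) is the Poincaré dual form of the obstruction theory of [FLZ, RW]. Part (c) contains the Miti–Ryvkin theorem, and its proof uses no classification. Proposition 2 gives the closed formula on even-dimensional homology spheres, which in particular supplies all the components left open in [MR].

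Continuity is a hypothesis only in the nonexistence statements for $\mathfrak X_\omega$. We do not exclude discontinuous comoments in general when condition 2 fails.

## 2. The obstruction and explicit formulas

Since $\omega$ is closed and invariant, Cartan calculus gives the standard identity
$$d\,\iota_z\omega=(-1)^k\iota_{\partial z}\omega\qquad(z\in\Lambda^k\mathfrak g).\tag{2}$$
For a $k$-form $\alpha$ and $z\in\Lambda^k\mathfrak g$ we have $\chi(\alpha)(z)=\int_M\alpha\wedge\iota_z\omega$. Stokes' theorem and (2) then give $\chi d=\delta\chi$.

Let $K^{i,j}=\operatorname{Hom}(\Lambda^i\mathfrak g,\Omega^j(M))$. We regard its elements as alternating $(i+j)$-forms on $\mathfrak g\oplus TM$, with the arguments from $\mathfrak g$ placed first. Then $K$ is a graded-commutative differential algebra with differential $D=\delta+(-1)^id$. The product of $a\in K^{i,j}$ and $a'\in K^{k,l}$ is
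$$(aa')(x_1\wedge\dots\wedge x_{i+k})=(-1)^{jk}\sum_{I,J}\operatorname{sgn}(I,J)\,a(x_I)\wedge a'(x_J).\tag{3}$$
The sum is over $(i,k)$-shuffles, and $x_I$ is the wedge of the $x_s$, $s\in I$, in increasing order.

Define $\omega_k\in K^{k,m-k}$ by $\omega_k(z)=\iota_z\omega$, and put
$$\hat\omega=\sum_{k=0}^m(-1)^k\omega_k .$$
By (2), $D\hat\omega=0$. At each point, $\hat\omega$ is the pullback of $\omega$ under $(x,Y)\mapsto Y-v_x$. Hence
$$\hat\omega^2=0.\tag{4}$$
Because $\varepsilon_{k-1}=(-1)^k\varepsilon_k$, the equations (1) are equivalent to
$$D\Big(\sum_{k=1}^{m-1}\varepsilon_kf_k\Big)=\hat\omega-\omega .\tag{5}$$
This reformulation is due to [FLZ, RW].

Let $\mathcal H$ be the harmonic projection and $\mathcal G$ the Green operator. Put $Q=d^*\mathcal G$, so that $dQ+Qd=1-\mathcal H$. The operator $h=(-1)^iQ$ on $K^{i,j}$ anticommutes with $\delta$, so $Dh+hD=1-\mathcal H$. Applying this to the cocycle $\hat\omega-\omega$ gives
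$$\hat\omega-\omega=D\varphi+\sum_{k=1}^m(-1)^k\mathcal H\omega_k,\qquad \varphi=\sum_{k=1}^{m-1}Q\omega_k .\tag{6}$$

Choose a homogeneous basis $\{\alpha_s\}$ of the harmonic forms of positive degree, with $k_s=\deg\alpha_s$. Let $\{\beta_s\}$ be the dual harmonic forms, so that $\int_M\alpha_s\wedge\beta_t=\delta_{st}$. Then
$$\mathcal H\omega_k=\sum_{k_s=k}\chi(\alpha_s)\,\beta_s .\tag{7}$$
In top degree we take $\alpha_s=\omega$ and $\beta_s=1$.

**Proposition 1.** *A comoment exists if and only if $\chi$ is zero on $H^{>0}(M)$. For $\mathfrak X_\omega$, the same holds with continuous comoments and continuous cohomology.*

*Proof.* Suppose $f$ is a comoment and $\alpha$ is a closed $k$-form with $k>0$. Wedging (1) with $\alpha$ and integrating gives
$$\chi(\alpha)(z)=\varepsilon_k\int_M\alpha\wedge f_{k-1}(\partial z).$$
So $\chi(\alpha)$ is a coboundary.

Conversely, suppose $\chi(\alpha_s)=\delta b_s$ for all $s$. When $k_s=1$ we may take $b_s=0$. By (6) and (7), the formula
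$$\sum_k\varepsilon_kf_k=\varphi+\sum_s(-1)^{k_s}b_s\beta_s\tag{8}$$
solves (5). Both constructions preserve continuity. ∎

**Proposition 2.** *Let $M$ be an even-dimensional homology sphere. For any volume-preserving action define*
$$b(x_1\wedge\dots\wedge x_{m-1})=-\frac12\sum_{I,J}\operatorname{sgn}(I,J)\int_M Q(\iota_{x_I}\omega)\wedge\iota_{x_J}\omega ,$$
*where $(I,J)$ runs over the ordered partitions of $\{1,\dots,m-1\}$ into two nonempty sets. Then $\chi(\omega)=\delta b$, and*
$$f_k(z)=\varepsilon_k\,Q\iota_z\omega\quad(k<m-1),\qquad 
f_{m-1}(z)=\varepsilon_{m-1}\big(Q\iota_z\omega+b(z)\big)$$
*is a comoment. For $\mathfrak X_\omega$ it is continuous and equivariant under orientation-preserving isometries.*

*Proof.* Put $c=\chi(\omega)\in K^{m,0}$. Equations (6) and (7) say that $\hat\omega-(\omega+c)=D\varphi$. Both $\hat\omega$ and $\omega+c$ are closed and of even degree. So (4) gives
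$$0=(\omega+c)^2+D\psi,\qquad \psi=\varphi\,(\hat\omega+\omega+c).$$
Take the component in $K^{m,m}$ and integrate over $M$. The $d$-exact term drops out, leaving
$$0=2c+\delta\int_M\psi^{m-1,m}.$$

The product $\varphi c$ has no component in $K^{m-1,m}$. The terms $(Q\omega_{m-1})\,\omega$ integrate to zero, because the image of $d^*$ is orthogonal to the constants. The remaining terms of $\psi^{m-1,m}$ are
$$(-1)^j(Q\omega_i)\,\omega_j,\qquad i+j=m-1,\quad i,j\ge1.$$
Here $Q\omega_i\in K^{i,j}$, so the sign $(-1)^{j^2}$ from (3) cancels $(-1)^j$. Thus $\int_M\psi^{m-1,m}=-2b$, and $c=\delta b$.

Formula (8) now gives $f$. Continuity and equivariance follow from the same properties of $Q$. ∎

The square-zero relation for the transverse volume is a known tool for McDuff's classes; compare [McD3, No]. Here it is applied to cochains.

**Proof of Theorem C.** Part (a) is Proposition 1.

(b) Write the action on the right, with orbit maps $o_y(g)=yg$. Represent a class in $H^k(M)$ by an invariant form $\alpha$. The form $o_y^*\alpha$ is right-invariant, and its value at the identity is the cocycle
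$$\alpha_y(x_1\wedge\dots\wedge x_k)=\alpha(v_{x_1},\dots,v_{x_k})(y).$$
The maps $o_y$ are all homotopic. Under $H(G)\cong H(\mathfrak g)$, every $\alpha_y$ therefore represents the same class $o_y^*[\alpha]$. So does the average $\chi(\alpha)=\int_M\alpha_y\,\omega(y)$. Now apply (a).

(c) For even $m$, use Proposition 2.

Suppose the action is not transitive. Then some orbit is not open. At a point $y$ of that orbit, $\iota_z\omega$ vanishes for all $z\in\Lambda^m\mathfrak g$. Evaluating the $K^{m,0}$-component of (6) at $y$ shows that $\chi(\omega)$ is a coboundary. So a comoment exists by (a).

Finally, suppose $m$ is odd and the action is transitive. A connected Lie group acting transitively on a compact simply connected manifold has a transitive compact subgroup $G$ [Mon], which we may take connected. Let $L\subset G$ be an isotropy group. Since $m-1$ is even and positive, $\pi_{m-1}(L)$ is finite. Hence
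$$\pi_m(G)\otimes\mathbb Q\to\pi_m(M)\otimes\mathbb Q\cong H_m(M;\mathbb Q)$$
is onto, where the isomorphism is the rational Hurewicz theorem. Thus the orbit map pulls $[\omega]$ back to a nonzero class. By (b), the action of $G$ has no comoment, so neither does the original action. ∎

## 3. Classes that vanish on the frame bundle

Let $\nabla$ be the Levi-Civita connection and put $r=\lfloor(m-1)/2\rfloor$. Let $\mathsf p_1,\dots,\mathsf p_r$ be the Pontryagin forms. Those with $i>r$ vanish for degree reasons. Consider the differential algebra
$$W=\Omega(M)\otimes\Lambda(y_1,\dots,y_r),\qquad \deg y_i=4i-1,\quad dy_i=\mathsf p_i .$$

We use Chevalley's theorem on principal bundles [GHV, Ch. IX]. For odd $m$, it says that $\pi^*$ extends to a quasi-isomorphism $W\to\Omega(P)$. For even $m$, the same holds after adjoining one more generator, of degree $m-1$, whose differential is the Euler form. Consequently:

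$(*)$ *A closed form of degree $k<m$ is exact on $P$ if and only if it is exact in $W$. For odd $m$, this also holds for $k=m$.*

If all the Pontryagin forms are exact, say $\mathsf p_i=d\gamma_i$, then $y_i\mapsto\gamma_i$ defines a retraction $W\to\Omega(M)$. Hence:

$(**)$ *If all real Pontryagin classes vanish, then $\pi^*$ is injective in degrees $k<m$. For odd $m$, it is also injective in degree $m$.*

The next proof uses Bott's comparison of connections [Bo]. That Pontryagin classes vanish in the cohomology of vector fields with coefficients in functions is classical; see [Ne, §3.1]. We need the statement for the whole algebra $W$.

**Proposition 3.** *If $\alpha\in\Omega(M)$ is exact in $W$, then $\chi(\alpha)$ is the coboundary of a continuous cochain on $\mathfrak X_\omega$.*

*Proof.* Let $(\mathcal A,d_{\mathcal A})$ be the continuous Chevalley–Eilenberg complex of $\mathfrak X_\omega$ with coefficients in its natural module $C^\infty(M)$. It is a graded-commutative differential algebra. Evaluating forms on vector fields gives a morphism of differential algebras $\rho:\Omega(M)\to\mathcal A$.

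Integration against $\omega$ is a chain map $\mathcal I$ from $\mathcal A$ to continuous real cochains, because $\int_MX(g)\,\omega=0$ for $X\in\mathfrak X_\omega$. We have $\chi=\mathcal I\rho$. It therefore suffices to extend $\rho$ to $W$.

For $t\in[0,1]$ consider the operators on $\Gamma(TM)$
$$\nabla^t_X=\mathcal L_X+tA(X),\qquad A(X)=\nabla_X-\mathcal L_X\in\Gamma(\operatorname{End}TM).$$
They satisfy the Leibniz rule. Their curvatures
$$R^t(X,Y)=[\nabla^t_X,\nabla^t_Y]-\nabla^t_{[X,Y]}$$
are continuous 2-cochains with values in $\Gamma(\operatorname{End}TM)$. We have $R^0=0$, and $R^1$ is the curvature of $\nabla$.

Let $d^t$ be the covariant differential defined by $\nabla^t$ on such cochains. The identities $d^tR^t=0$ and $\frac{d}{dt}R^t=d^tA$ hold by the usual computation, which does not use $C^\infty(M)$-linearity in $X$. Let $\Pi_i$ be the polarization of the $GL_m(\mathbb R)$-invariant polynomial of degree $2i$ that defines $\mathsf p_i$. By invariance,
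$$\frac d{dt}\Pi_i(R^t,\dots,R^t)=2i\;d_{\mathcal A}\Pi_i(A,R^t,\dots,R^t).$$
Therefore
$$\rho(\mathsf p_i)=d_{\mathcal A}T_i,\qquad T_i=2i\int_0^1\Pi_i(A,R^t,\dots,R^t)\,dt\in\mathcal A^{4i-1}.$$
Setting $\rho(y_i)=T_i$ gives the extension. ∎

By $(*)$, this proves $\ker\pi^*\subset\ker\chi$ in Theorem B(a).

If $[\mathsf p_i]\neq0$ for some $i$, Poincaré duality gives a closed form $\beta$ with $[\omega]=[\mathsf p_i\wedge\beta]$. Then $\omega$ is exact in $W$, so $\chi[\omega]=0$. Together with Proposition 2, this proves the "if" part of Theorem B(b).

## 4. Nonvanishing below the top degree

In Sections 4 and 5 we assume $m\ge3$.

### McDuff's theorem

Let $B\Gamma$ be the classifying space of the groupoid of germs of volume-preserving diffeomorphisms of $\mathbb R^m$. The normal bundle defines a fibration
$$F\to B\Gamma\xrightarrow{\ \nu\ }BSL_m(\mathbb R)\simeq BSO(m).$$
Let $u\in H^m(B\Gamma)$ be the universal transverse volume class. For a foliation with a transverse volume form, $u$ pulls back to the class of that form.

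Let $\tau:M\to BSO(m)$ classify $TM$. Volume-preserving charts define a lift $s_0:M\to B\Gamma$ of $\tau$, with $s_0^*u=[\omega]$. Let $\mathcal S$ be the component of $s_0$ in the space of lifts of $\tau$.

Let $\overline B$ be the realization of the simplicial set whose $k$-simplices are the smooth codimension-$m$ foliations of $\Delta^k\times M$ that are transverse to the fibres and have $\omega$-preserving holonomy. These foliations are classified by a map $\overline B\times M\to B\Gamma$ lifting $\tau\circ\mathrm{pr}_M$. Its adjoint is a map $\mu:\overline B\to\mathcal S$.

We use two published results. Recent statements can be found in [Na, §2] and [No, §1.1].

- **(M1)** $F$ is $(m-1)$-connected, and evaluation of $u$ gives an isomorphism $\pi_mF\cong\mathbb R$ ([McD1, p. 609 and Cor. 1.3]; see also [Hu]).
- **(M2)** The map $\mu$ is an isomorphism on integral homology [McD2, Theorem 1].

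Let $\mathrm{ev}:\mathcal S\times M\to B\Gamma$ be evaluation. For a closed $k$-form $\alpha$, define $\kappa(\alpha)\in H^k(\mathcal S)$ by
$$\langle\kappa(\alpha),y\rangle=\big\langle \mathrm{ev}^*u\smile \mathrm{pr}_M^*[\alpha],\ y\times[M]\big\rangle .$$

**Lemma 4.** *If $\chi(\alpha)=\delta b$ for a continuous cochain $b$ on $\mathfrak X_\omega$, then $\kappa(\alpha)=0$.*

*Proof.* The foliation given by a $k$-simplex of $\overline B$ is spanned by fields $\partial_{t_i}+\theta_i(t)$, where $\theta_i:\Delta^k\to\mathfrak X_\omega$ is smooth. Put $\theta=\sum\theta_i\,dt_i$. Integrability says
$$\partial_{t_i}\theta_j-\partial_{t_j}\theta_i+[\theta_i,\theta_j]=0 .$$
A continuous cochain $a$ defines a smooth form $\theta^*a=a(\theta(\cdot),\dots,\theta(\cdot))$ on the simplex. These forms are compatible with faces, and integrability gives $d\,\theta^*a=\theta^*\delta a$.

The transverse volume form $\Omega_\theta$ is the pullback of $\omega$ under $(T,Y)\mapsto Y-\theta(T)$. Its component of degree $k$ in the simplex is
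$$(-1)^k\,dt_1\wedge\dots\wedge dt_k\wedge\iota_{\theta_1\wedge\dots\wedge\theta_k}\omega .$$
Hence, with a sign depending only on $k$ and $m$,
$$\int_{\Delta^k\times M}\Omega_\theta\wedge\alpha=\pm\int_{\Delta^k}\theta^*\chi(\alpha)=\pm\int_{\partial\Delta^k}\theta^*b .$$
The left side is a cocycle representing $\mu^*\kappa(\alpha)$, and the right side is a coboundary. By (M2), $\kappa(\alpha)=0$. ∎

### Construction of the detecting cycles

**Proposition 5.** *If $0<k<m$ and $\alpha$ is a closed $k$-form with $\pi^*[\alpha]\ne0$, then $\kappa(\alpha)\ne0$.*

*Proof.* By Serre's theorem, rational framed bordism is rational homology. So there are a closed connected stably parallelizable $k$-manifold $N$ and a map $N\to P$ whose projection $j:N\to M$ satisfies $\int_Nj^*\alpha\neq0$. Since $j$ lifts to $P$, the bundle $j^*TM$ is trivial.

Choose distinct points $t_0,t_1\in S^k$. Because $k+m\ge2k+1$, the map $(t_1,j):N\to S^k\times M$ can be perturbed to an embedding that misses $\{t_0\}\times M$. The tangent bundle of $S^k\times M$ is trivial along $N$, so the normal bundle is stably trivial. Its rank is $m>k$, so it is trivial. Choose a closed tubular neighbourhood $T\cong N\times D^m$ that misses $\{t_0\}\times M$.

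Let $\mathcal E\to S^k\times M$ be the pullback of $\nu$ along $\tau\circ\mathrm{pr}_M$. It has the section $s_0\circ\mathrm{pr}_M$. The map $\tau\circ\mathrm{pr}_M$ is null-homotopic on $T$, so there is a fibre homotopy equivalence
$$\Psi:T\times F\to\mathcal E|_T .$$
By (M1), every map $T\simeq N\to F$ is null-homotopic. By homotopy extension, $s_0\circ\mathrm{pr}_M$ is therefore homotopic through sections to a section $s'$ with $s'(x)=\Psi(x,*)$ on $T$.

Choose $a:(D^m,\partial D^m)\to(F,*)$ representing a nonzero element of $\pi_mF$. Define a section $s''$ by $s''=s'$ outside $T$ and
$$s''(n,w)=\Psi\big((n,w),a(w)\big)\qquad\text{on }T=N\times D^m .$$
The difference $s''^*u-s'^*u$ comes from $H^m(T,\partial T)\cong\mathbb R$. By (M1), this relative class is nonzero on a normal disc. So the difference is $\lambda$ times the Poincaré dual of $N$, with $\lambda\neq0$. Also $s'^*u=\mathrm{pr}_M^*[\omega]$, and $\omega\wedge\alpha=0$. Therefore
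$$\big\langle s''^*u\smile\mathrm{pr}_M^*[\alpha],[S^k\times M]\big\rangle=\pm\lambda\int_Nj^*\alpha\ne0 .$$

On $\{t_0\}\times M$ the section $s''$ equals $s'$, which lies in the component of $s_0$. So $s''$ is adjoint to a map $S^k\to\mathcal S$ on which $\kappa(\alpha)$ is nonzero. ∎

Lemma 4 and Proposition 5 complete the proof of Theorem B(a).

## 5. Nonvanishing in the top degree

Together with Lemma 4, the next proposition completes the proof of Theorem B(b). Rationalizing the section space in order to study the top class is also the method of [No], where the aspherical case is treated. Only the odd-dimensional case is needed for Theorem A.

**Proposition 6.** *Suppose all real Pontryagin classes of $M$ vanish and $M$ is not an even-dimensional homology sphere. Then $\kappa(\omega)\ne0$.*

*Proof.*

**Step 1: reduction.** The space $B\Gamma$ is simply connected by (M1). Rationalize $\nu$ to a fibration
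$$F_{\mathbb Q}\to X=B\Gamma_{\mathbb Q}\to Y=BSO(m)_{\mathbb Q}.$$
We keep the names $u$, $\tau$ and $s_0$ for the corresponding class and maps. The space $Y$ is a product of Eilenberg–Mac Lane spaces. Its factors correspond to $p_1,\dots,p_r$ and, when $m$ is even, to the Euler class $e$.

Let $\mathcal S_{\mathbb Q}$ be the component of $s_0$ in the space of lifts of $\tau$ to $X$. For a fibration with simply connected fibre over a finite complex, fibrewise rationalization rationalizes each component of the section space [Mø, Theorems 4.1 and 5.3]. So $\mathcal S\to\mathcal S_{\mathbb Q}$ is an isomorphism on real homology.

We claim that it suffices to find a closed connected oriented $m$-manifold $B$, a point $t_0\in B$, and a map $\Phi:B\times M\to X$ such that:

- **(i)** the restriction of $\Phi$ to $\{t_0\}\times M$ is homotopic to $s_0$;
- **(ii)** $\Phi$ pulls the rational Pontryagin and Euler classes back to those of $\mathrm{pr}_M^*TM$;
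- **(iii)** $\langle\Phi^*u,[B\times\mathrm{pt}]\rangle\ne0$.

Indeed, by (i) we may take the adjoint $B\to\operatorname{Map}(M,X)$ to be based at $s_0$. By (ii), its projection to $\operatorname{Map}(M,Y)$ is null-homotopic, hence null-homotopic as a based map. Lifting this homotopy deforms the adjoint into $\mathcal S_{\mathbb Q}$. The resulting real homology class of $\mathcal S$ pairs with $\kappa(\omega)$ to give the number in (iii).

Let $E\to X$ be the homotopy fibre of $(p_1,\dots,p_r)$. For odd $m$, we have $E\simeq F_{\mathbb Q}$. For even $m$, there is a fibration $F_{\mathbb Q}\to E\to K(\mathbb Q,m)$ given by $e$. In both cases $E$ is an $(m-1)$-connected rational space. Put $V=\pi_mE=H_m(E;\mathbb Q)$, and let $\zeta\in H^m(E;V)$ be the fundamental class. We view $u$ and $e$ as $\mathbb Q$-linear functions on $V$.

By obstruction theory, maps $M\to E$ are classified up to homotopy by the image of $[M]$ in $V$. Since the Pontryagin classes of $M$ vanish, $s_0$ lifts to $E$. Let $\sigma\in V$ be the class of such a lift. Then $u(\sigma)=1$.

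**Step 2: odd $m$.** The rational sphere $S^m_{\mathbb Q}=K(\mathbb Q,m)$ is an H-space, and $\sigma$ defines a map $S^m_{\mathbb Q}\to E$. Take $B=S^m$. Using a degree-one map $M\to S^m$, let $\Phi$ be the composite
$$S^m\times M\to S^m_{\mathbb Q}\times S^m_{\mathbb Q}\xrightarrow{\ \text{mult}\ }S^m_{\mathbb Q}\xrightarrow{\ \sigma\ }E\to X .$$
It satisfies (i) and (ii), and the number in (iii) is $u(\sigma)=1$.

From now on $m$ is even.

**Step 3: a quadratic obstruction.** There is a symmetric bilinear map $q:V\times V\to\pi_{2m-1}E$ with the following property. On a finite complex $Z$ of dimension at most $2m$, a class $w\in H^m(Z;V)$ is the pullback of $\zeta$ under some map $Z\to E$ if and only if $q(w\smile w)=0$.

To see this, consider a product $\prod_{j=m}^nK(A_j,j)$ of rational Eilenberg–Mac Lane spaces, with $n<2m$. Its homology vanishes in degrees strictly between $n$ and $2m$, and equals $\operatorname{Sym}^2A_m$ in degree $2m$. By induction, the $k$-invariants of $E$ in degrees below $2m$ vanish. So the Postnikov stage $E_{2m-2}$ is such a product. The next $k$-invariant lies in $\operatorname{Hom}(\operatorname{Sym}^2V,\pi_{2m-1}E)$, and hence has the form $q(\zeta\smile\zeta)$. All later $k$-invariants have degree greater than $\dim Z$.

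**Step 4: an auxiliary example.** Put $V_0=\ker e\subset V$, and let $R$ be the span of $q(V_0,V_0)$. We claim that there is $c\in V_0$ with
$$u(c)\neq0,\qquad q(c,V)\subset R.\tag{9}$$

Let $\Sigma$ be a surface of genus two with an area form of total area one. Consider the universal cover of the identity component of its symplectomorphism group. By Banyaga [Ba], the flux homomorphism from this group to $H^1(\Sigma)$ is onto and has perfect kernel.

Choose elements $g,g'$ whose fluxes have nonzero cup product. Their commutator lies in the kernel, so there is a relation
$$[g,g']\prod_i[g_i,g_i']=1$$
in which all $g_i,g_i'$ have zero flux. This relation defines a flat $\Sigma$-bundle over a closed oriented surface $B_0$. Its structure group lifts to a simply connected group, so the bundle is a product $B_0\times\Sigma$.

Write the transverse area class in Künneth components as $w^{0,2}+w^{1,1}+w^{2,0}$. The first term is the area class of $\Sigma$. The second, viewed as a map $H_1(B_0)\to H^1(\Sigma)$, is the flux of the holonomy up to sign. By the choice of $g$ and $g'$, we have $(w^{1,1})^2\neq0$. The square of the transverse area form is zero, so $w^{2,0}\ne0$.

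Now take the product of $m/2$ copies. This is a foliation of $B_1\times M_1$, with $B_1=B_0^{m/2}$ and $M_1=\Sigma^{m/2}$, whose transverse volume class is nonzero on $B_1\times\mathrm{pt}$. Its normal bundle is $\mathrm{pr}^*TM_1$, which has zero Pontryagin classes and nonzero Euler class. So its classifying map lifts to $E$. Let $w_1\in H^m(B_1\times M_1;V)$ be the pullback of $\zeta$, and put
$$c=\langle w_1,[B_1\times\mathrm{pt}]\rangle,\qquad \sigma_1=\langle w_1,[\mathrm{pt}\times M_1]\rangle .$$
Then $u(c)\neq0$ and $e(\sigma_1)\neq0$. Since $e(w_1)$ is pulled back from $M_1$, both $c$ and all mixed Künneth coefficients of $w_1$ lie in $V_0$.

The equation $q(w_1\smile w_1)=0$ therefore gives $2q(c,\sigma_1)\in R$. As $V=V_0\oplus\mathbb Q\sigma_1$, this proves (9).

**Step 5: even $m$.** By (9), we can write
$$q(c,\sigma)=\sum_{i=1}^nq(a_i,a_i'),\qquad a_i,a_i'\in V_0,\quad n\ge1.$$
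Since $M$ is not a homology sphere, there are $0<k<m$, $\beta\in H^{m-k}(M;\mathbb Q)$ and $\beta'\in H^k(M;\mathbb Q)$ with $\beta\beta'=o_M$, the orientation class.

Let $B$ be the connected sum of $n$ copies of $S^k\times S^{m-k}$. It has classes $\xi_i$ of degree $k$ and $\xi'_i$ of degree $m-k$ with
$$\xi_i\xi_j'=\delta_{ij}\,o_B,\qquad \xi_i\xi_j=\xi'_i\xi'_j=0 .$$
Put
$$w=(1\times o_M)\,\sigma+(o_B\times1)\,c+\sum_i(\xi_i\times\beta)\,a_i-(-1)^k\sum_i(\xi_i'\times\beta')\,a_i' .$$
Because $(\xi_i\times\beta)(\xi_i'\times\beta')=(-1)^k\,o_B\times o_M$, we get
$$q(w\smile w)=2\Big(q(c,\sigma)-\sum_iq(a_i,a_i')\Big)\,o_B\times o_M=0 .$$

By Step 3, $w$ comes from a map $B\times M\to E$. Its composite with $E\to X$ satisfies (i), since its class on $\{t_0\}\times M$ is $\sigma$. It satisfies (ii), since $c,a_i,a_i'\in V_0$. It satisfies (iii), since $u(c)\ne0$. ∎

We have shown that $\kappa$ and $\chi$ have the same kernel. So Theorem B also decides, in every degree, which of McDuff's classes $\mu^*\kappa(\alpha)\in H^*(\overline B)$ vanish.

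## 6. Proof of Theorem A and examples

**Proof of Theorem A.** First let $m=2$. For the sphere, condition 1 holds by Proposition 2, and condition 2 holds because $P\cong SO(3)$. In positive genus, $\pi^*$ is injective on $H^1(M)\ne0$, so condition 2 fails. Every closed 1-form is $\iota_X\omega$ for some $X\in\mathfrak X_\omega$. By Poincaré duality, $\chi$ is then injective on $H^1(M)$, so condition 1 fails too.

Now let $m\ge3$. By Proposition 1 and Theorem B(a), each of the two conditions implies that $\pi^*=0$ in degrees $0<k<m$. Assume this. Then condition 1 is equivalent to $\chi[\omega]=0$, and condition 2 is equivalent to $\pi^*[\omega]=0$. There are three cases.

- *$M$ is not a homology sphere.* By $(**)$, some Pontryagin class is nonzero. By Poincaré duality, $[\omega]$ lies in the ideal it generates, so $\pi^*[\omega]=0$. Theorem B(b) gives $\chi[\omega]=0$.
- *$M$ is an even-dimensional homology sphere.* The Euler class is $2[\omega]$ and vanishes on $P$. Proposition 2 gives $\chi[\omega]=0$.
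- *$M$ is an odd-dimensional homology sphere.* All Pontryagin classes vanish. Then $\pi^*[\omega]\neq0$ by $(**)$, and $\chi[\omega]\neq0$ by Theorem B(b).

In each case the two conditions agree. ∎

**Homology spheres.** A continuous comoment for $\mathfrak X_\omega$ exists exactly in even dimensions. So these are exactly the dimensions in which the base-point condition in the existence theorem of [MS] can be dropped while keeping continuity.

**Projective spaces.** Condition 2 holds whenever $H^*(M)$ is generated by Pontryagin classes. Writing $x$ for the generator of the cohomology ring, we have $p_1(\mathbb{HP}^n)=2(n-1)x$ and $p_2(\mathbb{OP}^2)=6x$ [BH]. Also $\mathbb{HP}^1=S^4$. So every volume-preserving action on $\mathbb{HP}^n$ or $\mathbb{OP}^2$ admits a comoment.

**Low dimensions.** The algebra $W$ agrees with $\Omega(M)$ in degrees at most $2$. By $(*)$, $\pi^*$ is therefore injective on $H^k(M)$ for $k\le\min(3,m-1)$. By Poincaré duality, the only manifolds of dimension at most $7$ that satisfy the conditions of Theorem A are the homology spheres of dimensions $2$, $4$ and $6$.

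**An odd-dimensional example.** Consider the minimal Sullivan algebra
$$\Lambda(a_4,b_8,x_7,y_{11},z_{15}),\qquad da=db=0,\quad dx=a^2,\quad dy=ab,\quad dz=b^2 .$$
Its cohomology satisfies Poincaré duality in dimension $23$. A basis is
$$1,\quad a,\quad b,\quad ay-bx,\quad az-by,\quad b(ay-bx).$$

We use the Sullivan–Barge theorem [Su, Theorem 13.2]. In dimensions at least $5$ and not divisible by $4$, it realizes any simply connected rational Poincaré duality type by a closed smooth manifold, with any prescribed rational Pontryagin classes. Choose such a manifold $M^{23}$ with $p_1=a$ and $p_2=b$.

The classes $a$, $b$ and $b(ay-bx)$ vanish on $P$. Up to sign, the two remaining classes of positive degree lie in the Massey products $\langle a,a,b\rangle$ and $\langle a,b,b\rangle$. They therefore pull back into $\langle0,0,0\rangle=\{0\}$.

So every volume-preserving action on this odd-dimensional manifold admits a comoment. The example also shows that the kernel in Theorem B(a) can be strictly larger than the ideal generated by the Pontryagin classes.

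## References

- **[Ba]** A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978), 174–227.
- **[BH]** A. Borel, F. Hirzebruch, *Characteristic classes and homogeneous spaces I*, Amer. J. Math. 80 (1958), 458–538.
- **[Bo]** R. Bott, *Lectures on characteristic classes and foliations*, in Lecture Notes in Math. 279, Springer, 1972.
- **[CFRZ]** M. Callies, Y. Frégier, C. L. Rogers, M. Zambon, *Homotopy moment maps*, Adv. Math. 303 (2016), 954–1043.
- **[FLZ]** Y. Frégier, C. Laurent-Gengoux, M. Zambon, *A cohomological framework for homotopy moment maps*, J. Geom. Phys. 97 (2015), 119–132.
- **[GHV]** W. Greub, S. Halperin, R. Vanstone, *Connections, Curvature, and Cohomology*, Vol. III, Academic Press, 1976.
- **[Hu]** S. Hurder, *Global invariants for measured foliations*, Trans. Amer. Math. Soc. 280 (1983), 367–391.
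- **[JRV]** B. Janssens, L. Ryvkin, C. Vizman, *Universal central extension of the Lie algebra of exact divergence-free vector fields*, arXiv:2409.05182.
- **[McD1]** D. McDuff, *Local homology of groups of volume preserving diffeomorphisms I*, Ann. Sci. École Norm. Sup. 15 (1982), 609–648.
- **[McD2]** D. McDuff, *Local homology of groups of volume-preserving diffeomorphisms III*, Ann. Sci. École Norm. Sup. 16 (1983), 529–540.
- **[McD3]** D. McDuff, *Some canonical cohomology classes on groups of volume preserving diffeomorphisms*, Trans. Amer. Math. Soc. 275 (1983), 345–356.
- **[Mi]** A. M. Miti, *Homotopy Comomentum Maps in Multisymplectic Geometry*, PhD thesis, arXiv:2105.05645.
- **[MR]** A. M. Miti, L. Ryvkin, *Multisymplectic actions of compact Lie groups on spheres*, J. Symplectic Geom. 18 (2020), 1751–1785.
- **[MS]** A. M. Miti, M. Spera, *A hydrodynamical homotopy co-momentum map and a multisymplectic interpretation of higher-order linking numbers*, arXiv:1805.01696.
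- **[MZ]** A. M. Miti, M. Zambon, *Observables on multisymplectic manifolds and higher Courant algebroids*, arXiv:2209.05836.
- **[Mø]** J. M. Møller, *Nilpotent spaces of sections*, Trans. Amer. Math. Soc. 303 (1987), 733–741.
- **[Mon]** D. Montgomery, *Simply connected homogeneous spaces*, Proc. Amer. Math. Soc. 1 (1950), 467–469.
- **[Mos]** I. Moskowitz, *Nonvanishing local cohomology classes*, Trans. Amer. Math. Soc. 286 (1984), 831–837.
- **[Na]** S. Nariman, *On invariants of foliated sphere bundles*, arXiv:2308.16310.
- **[Ne]** K.-H. Neeb, *Lie groups of bundle automorphisms and their extensions*, arXiv:0709.1063.
- **[No]** T. Nosaka, *Integral periods of the top volume class on volume-preserving diffeomorphism groups*, arXiv:2611.35864.
- **[RW]** L. Ryvkin, T. Wurzbacher, *Existence and unicity of co-moments in multisymplectic geometry*, Differential Geom. Appl. 41 (2015), 1–11.
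- **[Su]** D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977), 269–331.
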